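\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}
\begin{frontmatter}
\title{A Short Proof of $\Gamma$-Convergence for a One-Dimensional Cholesteric Energy with Disparate Elastic Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{keyword}
Cholesteric liquid crystal \sep Gamma-convergence \sep compactness
\end{keyword}
\begin{abstract}
Golovaty, Novack and Sternberg proved that a one-dimensional Ginzburg-Landau energy with a dominant twist term $\Gamma$-converges to a twist energy plus a fixed cost for each jump, and that sequences of bounded energy are compact. We give a short, self-contained proof of these results. The interval is cut into pieces of equal Ginzburg-Landau energy, just numerous enough that no piece can pay for a jump. This one partition yields compactness, convergence of the phases and the sharp lower bound. The corresponding results for a vanishing pitch then follow from the triangle inequality.
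\end{abstract}
\end{frontmatter}

\section{Introduction}

This note concerns the behavior as $\e\to0$ of the energy
\begin{equation}\label{Eeps}
E_\e(u)=\int_0^1\frac{\e}{2}\abs{u'}^2+\frac{1}{4\e}(\abs{u}^2-1)^2+\frac{L}{2}\big(\T(u)-2\pi N\big)^2\,dx
\end{equation}
on the class
\begin{equation}\label{bc}
\mathcal{A}_\alpha:=\{u\in H^1((0,1);\C):\;u(0)=1,\;u(1)=e^{i\alpha}\},
\end{equation}
where $L>0$, $N\in\R$ and $\alpha\in[0,2\pi)$ are fixed. We identify $\C$ with $\R^2$ and set $E_\e=+\infty$ on the rest of $L^2((0,1);\C)$. The twist of $u=u_1+iu_2$ is
\[
\T(u):=u_1u_2'-u_2u_1',\qquad\mbox{so that}\qquad\T(\rho e^{i\theta})=\rho^2\theta'.
\]

Golovaty, Novack and Sternberg \cite{GNS} introduced \eqref{Eeps}, with $N$ a positive integer, as a relaxation of the Oseen-Frank energy of a cholesteric in which twist is far more expensive than the other deformations. A nematic model with expensive splay had been studied in \cite{GSV}. The principal result of \cite{GNS}, stated there as Theorems 3.1 and 3.2, is that sequences of bounded energy are compact and that the $\Gamma$-limit is the twist energy of an $S^1$-valued map plus the amount
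\[
\sigma:=\frac{2\sqrt2}{3}
\]
for each jump. Our aim is a simpler proof of this result.

The argument in \cite{GNS} locates the intervals on which $\abs{u_\e}$ falls from $1-2^{-q}$ to $2^{-q}$, bounds their number, follows them as they shrink to points, and constructs the limiting phase by a diagonal procedure. The constant $\sigma$ emerges as $q\to\infty$. The twist term then requires a second family of intervals and a second limit in $q$. The usual one-dimensional argument for the closely related Ambrosio-Tortorelli functional \cite{AT,Braides} also has two parts. One shows that the phase field nearly vanishes close to each jump and adds up the costs; separately, for the bulk term, one keeps the phase field above a threshold away from a finite set and sends the threshold to $1$. For circle-valued versions of that functional see \cite{BMS}, and for a finer description of the dips of the phase field, obtained by reparametrizing its graph by arc length, see \cite{GOU}.

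We do not locate or count the dips of $\abs{u_\e}$. If the first two terms of \eqref{Eeps} contribute $m$ in the limit, we put $k=\lfloor m/\sigma\rfloor$ and make $k$ cuts that divide this energy into $k+1$ equal parts. In the limit each part is strictly smaller than $\sigma$, so the modulus stays away from zero between the cuts. Jumps can therefore occur only at the cuts, and the sharp bound $k\sigma\le m$ holds by the definition of $k$. The limiting phase is written down explicitly as a primitive of the weak limit of $\T(u_\e)$, which reduces the bound for the twist to weak lower semicontinuity of the $L^2$ norm. No thresholds or diagonal arguments are needed.

The other ingredients are classical. Inequality \eqref{MM} below and the hyperbolic tangent profile come from the work of Modica and Mortola \cite{MM,Modica}. Depressing the modulus to zero at each jump is the recovery construction of \cite{GNS}, and extension by the boundary values is the customary way to treat Dirichlet data. Subdividing an interval into pieces of small energy is also a familiar device; what we add is the choice of the number of pieces, which makes it give the sharp constant.

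Section \ref{sec:gamma} contains the statements and their proofs. In Section \ref{sec:pitch} we deduce the $\Gamma$-convergence and compactness results of \cite{GNS} for a pitch $1/N$ that vanishes with $\e$.

\section{Compactness and $\Gamma$-convergence of $E_\e$}\label{sec:gamma}

Throughout this section, competitors and their limits are extended to $\R$ by the value $1$ on $(-\infty,0)$ and the value $e^{i\alpha}$ on $(1,\infty)$. Elements of $\mathcal{A}_\alpha$ then belong to $H^1_{loc}(\R;\C)$.

We call $u$ \emph{piecewise $H^1$} if $u\in H^1((0,1)\setminus J';\C)$ for some finite set $J'$. For such a map, $u'$ and $\T(u)$ are computed away from $J'$, and $J_u\subset[0,1]$ denotes the set of points at which the two one-sided limits of the extension differ. Thus $J_u\cap(0,1)$ is the smallest possible $J'$, while an endpoint lies in $J_u$ exactly when the boundary condition fails there. The limiting energy of \cite{GNS} is
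\begin{equation}\label{Ezero}
E_0(u):=\frac{L}{2}\int_0^1\big(\T(u)-2\pi N\big)^2\,dx+\sigma\,\#J_u
\end{equation}
if $u$ is piecewise $H^1$ with $\abs{u}=1$, and $E_0(u):=+\infty$ otherwise.

\begin{theorem}\label{gconv}
As $\e\to0$, the functionals $E_\e$ $\Gamma$-converge to $E_0$ in $L^2((0,1);\C)$.
\end{theorem}

It is convenient to include the lower bound in the compactness statement.

\begin{theorem}\label{cpt}
Suppose that $E_\e(u_\e)\le C_0<\infty$ along a sequence $\e\to0$. Then there are a subsequence, a finite set $J'\subset(0,1)$ and a real function $\theta\in H^1((0,1)\setminus J')$ such that
\begin{equation}\label{L2con}
u_\e\to u:=e^{i\theta}\quad\mbox{in }L^2((0,1);\C).
\end{equation}
On each compact subset of $(0,1)\setminus J'$, and for all small $\e$ in the subsequence, $u_\e$ has no zeros and has a lifting $u_\e=\rho_\e e^{i\theta_\e}$, where
\begin{equation}\label{weakcon}
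\theta_\e\rightharpoonup\theta\quad\mbox{weakly in }H^1_{loc}((0,1)\setminus J').
\end{equation}
Moreover, along this subsequence,
\begin{equation}\label{lsc}
E_0(u)\le\liminf_{\e\to0}E_\e(u_\e).
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{GNS}, the set $J'$ need not be minimal. Our cuts may merge in the limit, or land where $u$ is continuous. The proof never has to decide whether this happens.
\end{remark}

Both proofs use the notation
\[
G_\e(u;I):=\int_I\frac{\e}{2}\abs{u'}^2+\frac{1}{4\e}(\abs{u}^2-1)^2\,dx,\qquad
\Phi(s):=\frac{1}{\sqrt2}\Big(s-\frac{s^3}{3}\Big).
\]
Note that $2\Phi(1)=\sigma$ and that $\Phi(s)\le s$ for $s\ge0$. If $u\in H^1_{loc}$ and $\rho=\abs{u}$, then $\abs{\rho'}\le\abs{u'}$, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{MM}
\frac{\e}{2}\abs{u'}^2+\frac{1}{4\e}(\abs{u}^2-1)^2\ge\frac{1}{\sqrt2}\abs{1-\rho^2}\abs{\rho'}=\abs{(\Phi\circ\rho)'}\quad\mbox{a.e.}
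\end{equation}

\begin{proof}[Proof of Theorem \ref{cpt}]
Let $\rho_\e:=\abs{u_\e}$. By the energy bound, $\int_\R(\rho_\e^2-1)^2\,dx\le4C_0\e$ and $\T(u_\e)$ is bounded in $L^2(\R)$. Along a subsequence we therefore have
\[
\rho_\e\to1\ \mbox{ a.e.},\qquad\T(u_\e)\rightharpoonup\tau\ \mbox{ in }L^2(\R),\qquad G_\e(u_\e;\R)\to m.
\]
The set $P:=\{x\in\R:\rho_\e(x)\to1\}$ has full measure, and so is dense.

\medskip\noindent\emph{The cuts.} Let $k\ge0$ be the integer with
\begin{equation}\label{k}
k\sigma\le m<(k+1)\sigma.
\end{equation}
The integrand of $G_\e(u_\e;\R)$ vanishes outside $[0,1]$. By the intermediate value theorem, there are $k$ points $x_1^\e\le\dots\le x_k^\e$ in $[0,1]$ that divide $\R$ into $k+1$ intervals, each carrying the energy $G_\e(u_\e;\R)/(k+1)$. Pass to a subsequence along which $x_j^\e\to x_j$ for each $j$, and put $S:=\{x_1,\dots,x_k\}$ and $J':=S\cap(0,1)$. If $k=0$, these sets are empty.

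In each of the finitely many components $I$ of $\R\setminus S$, fix a point $p_I\in P$ and write $u_\e(p_I)=\rho_\e(p_I)e^{ic_I^\e}$ with $c_I^\e\in[0,2\pi]$. After one last extraction, $c_I^\e\to c_I$ for every $I$. Define
\begin{equation}\label{theta}
\theta(x):=c_I+\int_{p_I}^x\tau\,dy\qquad\mbox{for }x\in I.
\end{equation}
Then $\theta$ is continuous on $\R\setminus S$ and belongs to $H^1((0,1)\setminus J')$.

\medskip\noindent\emph{Convergence between the cuts.} Fix a component $I$ and points $a<p_I<b$ of $I\cap P$. For small $\e$, the interval $[a,b]$ contains none of the $x_j^\e$. Integrating \eqref{MM} on either side of an arbitrary $x\in[a,b]$, we get
\[
\frac{G_\e(u_\e;\R)}{k+1}\ge G_\e(u_\e;(a,b))\ge\Phi(\rho_\e(a))+\Phi(\rho_\e(b))-2\Phi(\rho_\e(x)).
\]
Since $a,b\in P$ and $\Phi(s)\le s$, this and \eqref{k} imply
\begin{equation}\label{key}
\liminf_{\e\to0}\;2\min_{[a,b]}\rho_\e\ge\sigma-\frac{m}{k+1}>0.
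\end{equation}
So for small $\e$ we can write $u_\e=\rho_\e e^{i\theta_\e}$ on $[a,b]$, with
\begin{equation}\label{thetaeps}
\theta_\e(x)=c_I^\e+\int_{p_I}^x\rho_\e^{-2}\,\T(u_\e)\,dy,
\end{equation}
a formula that does not depend on $a$ or $b$. For every $\varphi\in L^2(a,b)$, \eqref{key} and dominated convergence give $\rho_\e^{-2}\varphi\to\varphi$ in $L^2(a,b)$. Hence $\theta_\e'=\rho_\e^{-2}\T(u_\e)\rightharpoonup\tau$ in $L^2(a,b)$. Comparing \eqref{thetaeps} with \eqref{theta}, we see that $\theta_\e\to\theta$ pointwise on $[a,b]$ and weakly in $H^1(a,b)$.

Every compact subset of $I$ lies in such an interval $[a,b]$. This proves the assertion on liftings together with \eqref{weakcon}, and shows that $u_\e\to e^{i\theta}$ a.e.\ in $\R$. As $u_\e$ is bounded in $L^4(0,1)$, Vitali's theorem gives \eqref{L2con}.

\medskip\noindent\emph{The energy.} Since $u_\e\to e^{i\theta}$ a.e.\ on the whole line, $e^{i\theta}$ is the extension of $u$ by the boundary values. It is continuous off $S$, so $J_u\subset S$, including any jumps at $0$ and $1$. Also $\T(u)=\theta'=\tau$. By \eqref{k} and the weak lower semicontinuity of the $L^2$ norm,
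\[
E_0(u)\le\frac{L}{2}\int_0^1(\tau-2\pi N)^2\,dx+m\le\liminf_{\e\to0}E_\e(u_\e).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gconv}]
Let $u_\e\to u$ in $L^2$. If $\liminf E_\e(u_\e)$ is finite, apply Theorem \ref{cpt} to a subsequence that attains it. The limit in \eqref{L2con} must be $u$, so \eqref{lsc} gives $E_0(u)\le\liminf E_\e(u_\e)$.

It remains to find, for each $u$, maps $v_\e\to u$ in $L^2$ with $\limsup E_\e(v_\e)\le E_0(u)$. If $E_0(u)=\infty$ or $J_u=\emptyset$, take $v_\e=u$. Otherwise set, for $t\ge0$,
\[
g_\e(t):=\tanh\frac{t}{\sqrt2\,\e},\qquad\lambda_\e:=\frac{1}{g_\e(\sqrt\e)},\qquad h_\e:=\min\{\lambda_\e g_\e,1\}.
\]
Then $\lambda_\e>1$, $\lambda_\e\to1$, $h_\e(0)=0$ and $h_\e=1$ on $[\sqrt\e,\infty)$. Because $\sqrt2\,\e g_\e'=1-g_\e^2$, equality holds in \eqref{MM} for $g_\e$. Since $g_\e\le h_\e\le1$ and $0\le h_\e'\le\lambda_\e g_\e'$, it follows that
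\begin{equation}\label{profile}
G_\e(h_\e;(0,\infty))\le\lambda_\e^2\,G_\e(g_\e;(0,\infty))=\lambda_\e^2\,\Phi(1)=\lambda_\e^2\,\frac{\sigma}{2}.
\end{equation}

Let $d(x):=\mathrm{dist}(x,J_u)$ and define $z_\e:=h_\e(d)\,u$ on $\R$. This map is continuous across $J_u$, where it vanishes, so $z_\e\in H^1_{loc}(\R;\C)$. As $\abs{u}=1$, we have
\[
\abs{z_\e}=h_\e(d),\qquad\abs{z_\e'}^2=h_\e'(d)^2+h_\e(d)^2\abs{u'}^2,\qquad\T(z_\e)=h_\e(d)^2\,\T(u).
\]
The line splits into $2\,\#J_u$ intervals on each of which $d$ is affine with slope $\pm1$. Hence \eqref{profile} yields
\[
G_\e(z_\e;\R)\le\lambda_\e^2\,\sigma\,\#J_u+\frac{\e}{2}\int_0^1\abs{u'}^2\,dx=\sigma\,\#J_u+o(1).
\]

Finally, $z_\e(-\sqrt\e)=1$ and $z_\e(1+\sqrt\e)=e^{i\alpha}$. With $s_\e:=1+2\sqrt\e$, the map $v_\e(x):=z_\e(s_\e x-\sqrt\e)$ therefore lies in $\mathcal{A}_\alpha$. We have $\abs{v_\e}\le1$ and $v_\e\to u$ at each point of $(0,1)\setminus J_u$, so $v_\e\to u$ in $L^2$. A change of variables gives
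\[
E_\e(v_\e)\le s_\e\,G_\e(z_\e;\R)+\frac{L}{2s_\e}\int_{-\sqrt\e}^{1+\sqrt\e}\big(s_\e h_\e(d)^2\,\T(u)-2\pi N\big)^2\,dx.
\]
By dominated convergence, the last term tends to the twist term in \eqref{Ezero}. Thus $\limsup E_\e(v_\e)\le E_0(u)$.
\end{proof}

\section{The case of a vanishing pitch}\label{sec:pitch}

We close by letting the preferred twist depend on $\e$. Write $E_{\e,N}$ and $E_{0,N}$ for the functionals \eqref{Eeps} and \eqref{Ezero}. Given real numbers $N_\e$, put $n_\e:=\lfloor N_\e\rfloor$ and, following \cite{GNS}, remove $n_\e$ full turns by setting
\[
F_\e(w):=E_{\e,N_\e}\big(we^{2\pi in_\e x}\big).
\]
For $N_\e=\e^{-\beta}$ with $0<\beta<1/2$, the next statement gives Theorems 5.3 and 5.4 of \cite{GNS}. Since $N$ was not required to be an integer in Section \ref{sec:gamma}, none of the work there has to be repeated.

\begin{theorem}\label{pitch}
Suppose that $\sqrt\e\,N_\e\to0$ and $N_\e-n_\e\to A$ along a sequence $\e\to0$. Then $F_\e$ $\Gamma$-converges to $E_{0,A}$ in $L^2((0,1);\C)$ along this sequence, and Theorem \ref{cpt} holds with $F_\e$ and $E_{0,A}$ in place of $E_\e$ and $E_0$.
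\end{theorem}

\begin{proof}
Both $F_\e$ and $E_{\e,A}$ are finite exactly on $\mathcal{A}_\alpha$. For $w\in\mathcal{A}_\alpha$ and $u=we^{2\pi in_\e x}$ we have $\abs{u}=\abs{w}$, $\abs{u'}=\abs{w'+2\pi in_\e w}$ and
\[
\T(u)-2\pi N_\e=\T(w)-2\pi A+2\pi n_\e(\abs{w}^2-1)-2\pi(N_\e-n_\e-A).
\]
Each energy is the squared $L^2(0,1)$ norm of a vector with one entry for each term in \eqref{Eeps}. The triangle inequality therefore gives, with $C=C(L)$,
\begin{multline*}
\abs{F_\e(w)^{1/2}-E_{\e,A}(w)^{1/2}}\\
\le C\Big(\sqrt\e\abs{n_\e}\norm{w}_{L^2}+\abs{n_\e}\big\Vert\abs{w}^2-1\big\Vert_{L^2}+\abs{N_\e-n_\e-A}\Big).
\end{multline*}
If either $F_\e(w_\e)$ or $E_{\e,A}(w_\e)$ is bounded by $C_0$, then $\Vert\abs{w_\e}^2-1\Vert_{L^2}\le2\sqrt{C_0\e}$, and the right-hand side tends to zero. Thus both are bounded and $F_\e(w_\e)-E_{\e,A}(w_\e)\to0$. The conclusions now follow from Theorems \ref{gconv} and \ref{cpt} with $N=A$.
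\end{proof}

\begin{thebibliography}{9}

\bibitem{AT}
L.~Ambrosio and V.~M. Tortorelli,
Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence,
\emph{Comm. Pure Appl. Math.} 43 (1990), 999--1036.

\bibitem{BMS}
G.~Bellettini, R.~Marziani and R.~Scala,
On jump minimizing liftings for $\mathbb{S}^1$-valued maps and connections with Ambrosio-Tortorelli-type $\Gamma$-limits,
arXiv:2505.08731.

\bibitem{Braides}
A.~Braides,
\emph{$\Gamma$-Convergence for Beginners},
Oxford University Press, 2002.

\bibitem{GOU}
Y.~Giga, J.~Okamoto and M.~Uesaka,
A finer singular limit of a single-well Modica--Mortola functional and its applications to the Kobayashi--Warren--Carter energy,
\emph{Adv. Calc. Var.}, doi:10.1515/acv-2020-0113; arXiv:2003.08017.

\bibitem{GNS}
D.~Golovaty, M.~Novack and P.~Sternberg,
A one-dimensional variational problem for cholesteric liquid crystals with disparate elastic constants,
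\emph{J. Differential Equations} (2021); arXiv:2008.04492. Theorem numbers refer to the arXiv version.

\bibitem{GSV}
D.~Golovaty, P.~Sternberg and R.~Venkatraman,
A Ginzburg-Landau type problem for highly anisotropic nematic liquid crystals,
arXiv:1712.00493.

\bibitem{Modica}
L.~Modica,
The gradient theory of phase transitions and the minimal interface criterion,
\emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{MM}
L.~Modica and S.~Mortola,
Un esempio di $\Gamma^-$-convergenza,
\emph{Boll. Un. Mat. Ital. B} (5) 14 (1977), 285--299.

\end{thebibliography}
\end{document}
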